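\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\prNP}{\mathbf{prNP}}
\newcommand{\prMA}{\mathbf{prMA}}
\newcommand{\SLH}{\mathsf{ProjSLH}}
\newcommand{\USLH}{\mathsf{ProjUSLH}}
\newcommand{\CAPP}{\mathsf{CAPP}}

\title{A Stoquastic PCP with Inverse-Logarithmic Gap\\ Implies $\MA=\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

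\begin{document}
\maketitle

\begin{abstract}
The frustration-free Stoquastic Local Hamiltonian problem is $\MA$-complete at promise gap $1/\poly(n)$. Aharonov and Grilo showed that amplifying this gap to a constant would give $\MA=\NP$. Chattopadhyay, Renard and Spooner lowered the target to $\Omega(1/\log\log n)$.

We lower it exponentially: amplification to any gap $\omega(1/\log n)$ gives $\MA=\NP$. So does amplification to a constant gap over qudits of dimension $n^{o(1)}$. Both weak statements are therefore equivalent to the full stoquastic PCP conjecture. The proof turns the amplifier into a downward self-reduction for estimating the acceptance probability of a circuit.

Unconditionally, we place the problem in $\NP$ at gap $\eta/\log n$, for a constant $\eta$, when its non-diagonal terms have logarithmic girth. We also construct instances with gap $\Theta(1/\log n)$ in which some string is $\Omega(n/\log n)$ steps away from every violation.
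\end{abstract}

\tableofcontents

\section{Introduction}

A local Hamiltonian is \emph{stoquastic} if its terms have real, non-positive off-diagonal entries. It then has a ground state with non-negative amplitudes, which can be studied with classical random walks. It is \emph{frustration-free} if one state minimizes all of its terms at once.

We consider Hamiltonians $\frac1m\sum_{i=1}^m(I-P_i)$ on $n$ qudits of dimension $q$. Each $P_i$ is a projector with non-negative entries acting on at most $k$ qudits, and each qudit takes part in at most $d$ terms. The problem $\SLH_q(k,d,\alpha,\beta)$ asks whether the ground energy is at most $\alpha$ or at least $\beta$. Its \emph{uniform} special case, in which the range of each $P_i$ is spanned by orthogonal subset states, is denoted $\USLH$. We write $\prMA$ and $\prNP$ for the promise versions of $\MA$ and $\NP$. Hardness is under polynomial-time many-one reductions.

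\begin{theorem}[\cite{BBT06,BT10,AG19}]\label{thm:bbt}
For some constants $q,k,d$, the problem $\USLH_q(k,d,0,1/\poly(n))$ is $\prMA$-complete.
\end{theorem}

The \emph{stoquastic PCP conjecture} says that this hardness persists at a constant gap. Aharonov and Grilo \cite{AG19} proved that the constant-gap problem is in $\NP$. Together with the classical PCP theorem, this makes the conjecture equivalent to $\prMA=\prNP$. Gap amplification is thus a route to derandomizing Merlin--Arthur proofs, and one would like to know how little amplification is enough.

Chattopadhyay, Renard and Spooner \cite{CRS26} gave a nondeterministic algorithm with running time $\poly(n)\cdot\exp(\exp(O(1/\beta)))$. They concluded that it is enough to reach gap $\eta/\log\log n$ for a large constant $\eta$, and gave evidence that their method stops there. At gap $\omega(1/\log n)$, their bound is only $2^{n^{o(1)}}$.

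\subsection{Our results}

Our main theorem obtains the full polynomial-time collapse from an exponentially smaller gap.

\begin{theorem}\label{thm:main}
Let $k,d$ be constants, and let $q(n)$ and $\alpha(n)<\beta(n)$ satisfy
\[
\frac{\log q}{\beta}=o(\log n)\qquad\text{and}\qquad 0\le\alpha\le n^{-\Omega(1)}.
\]
If $\SLH_q(k,d,\alpha,\beta)$ is $\prMA$-hard, then $\prMA=\prNP$. In particular, $\MA=\NP$.
\end{theorem}

For constant $q$ and $\alpha=0$, gap $\eta/\log n$ also suffices, provided the constant $\eta$ is large enough in terms of $k,d,q$ and the exponent of the reduction. Theorem~\ref{thm:precise} gives the exact condition.

It follows that weak stoquastic PCPs imply strong ones. Once the gap is $\omega(1/\log n)$, the remaining amplification comes for free. At constant gap, so does alphabet reduction from dimension $n^{o(1)}$.

\begin{corollary}\label{cor:equiv}
The following are equivalent.
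\begin{enumerate}
\item $\prMA=\prNP$.
\item $\USLH_q(k,d,0,\beta)$ is $\prMA$-hard for some constants $q,k,d$ and $\beta>0$.
\item $\SLH_q(k,d,0,\beta)$ is $\prMA$-hard for some constants $q,k,d$ and some $\beta=\omega(1/\log n)$.
\item $\SLH_q(k,d,0,\beta)$ is $\prMA$-hard for some constants $k,d$ and $\beta>0$, and some $q=n^{o(1)}$.
\end{enumerate}
\end{corollary}

Our second result assumes no amplifier. The \emph{girth} of an instance is the girth of the bipartite incidence graph between its qudits and its non-diagonal terms. Diagonal terms, which are classical constraints, may form arbitrary short cycles.

\begin{theorem}\label{thm:girth}
For all constants $q,k,d$ and $\delta>0$ there is an $\eta$ such that $\SLH_q(k,d,0,\eta/\log n)$, restricted to instances of girth at least $\delta\log n$, is in $\prNP$.
\end{theorem}

This covers high-girth expanders, which cannot be cut into small blocks by removing few terms. More generally, the dependence on $1/\beta$ is singly exponential whenever balls of radius $O(1/\beta)$ have bounded treewidth (Theorem~\ref{thm:treewidth}).

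Finally, \cite{CRS26} exhibit instances with very many promising sequences of terms, which defeats a pruning strategy. We show that the shortest sequence leading to a violation can itself have length exponential in $1/\beta$. A string $x$ is \emph{BAD} if $\bra xP_i\ket x=0$ for some $i$. Strings $x,y$ are \emph{adjacent} if $\bra xP_i\ket y>0$ for some $i$.

\begin{theorem}\label{thm:far}
For some constants $q,k,d$ there is an infinite family of uniform instances with ground energy at least $\beta=\Theta(1/\log n)$ in which every path from $0^n$ to a BAD string has length $\Omega(n/\log n)=2^{\Omega(1/\beta)}$.
\end{theorem}

\subsection{Technical Overview}

The starting point is the random walk of \cite{BBT06,BT10}, in which a step resamples the qudits of one term. The insight of \cite{AG19} is that frustration forces the walk to spread. Since there are only $q^n$ strings, the walk must soon meet a violation, and the violation depends only on a backward lightcone. The verifiers of \cite{AG19,CRS26} search such lightcones exhaustively. In \cite{CRS26}, one exponential in the running time is the size of a lightcone, and the other is the cost of searching it.

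\paragraph{Using the amplifier again.}
We avoid the search. Estimating what the walk does inside one lightcone amounts to estimating the acceptance probability of a circuit of size $q^{O(1/\beta)}$. This is itself a $\prMA$ problem, so the assumed hardness reduction applies to it.

Start with a circuit of size $s$ and reduce it to a Hamiltonian on $\poly(s)$ qudits. If $(\log q)/\beta$ is a small multiple of $\log s$, then verifying the Hamiltonian reduces to $\poly(s)$ circuits of size $\sqrt s$. Reduce each of these to a Hamiltonian in turn, and continue. The nondeterministic running time satisfies
\[
\mathrm{Time}(s)\le s^a\cdot\mathrm{Time}(\sqrt s)
\]
for a constant $a$. The exponents form a geometric series, so $\mathrm{Time}(s)=O(s^{2a})$.

The recursion resembles proof composition \cite{AS98}, and other arguments that apply an assumed algorithm repeatedly \cite{AK10,PP10,Wil24}. We compose only classical decision problems. The amplifier therefore need not preserve witnesses or act coherently on quantum states.

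\paragraph{Obtaining small circuits.}
The size of the circuits must be exponential in $1/\beta$ with no additional factor in the exponent. We get such circuits by applying the terms in a fixed order, for $O((\log q)/\beta)$ sweeps, and charging each step a bounded local cost. The frustration that a step encounters is paid for either by this cost or by an increase in Shannon entropy. This is an entropic form of the expansion argument of \cite{AG19}, and the cost is a truncated, local form of the amplitude-ratio test of \cite{BBT06,BT10}. To show that a fixed sweep encounters enough frustration, we adapt the proof of the detectability lemma \cite{AALV09} given by Anshu, Arad and Vidick \cite{AAV16}.

\paragraph{Tree-like instances.}
The entire history of one qudit takes $O(1/\beta)$ bits when $q$ is constant. If a lightcone has small treewidth, its expected cost can be computed by dynamic programming over these histories.

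\subsection{Discussions}

\paragraph{Unconditional membership.}
We do not prove that the problem on general graphs is in $\NP$ at gap $\omega(1/\log n)$. Theorem~\ref{thm:main} gives the consequence for gap amplification that such an algorithm would have. The algorithm itself remains open.

\paragraph{Polylogarithmic gaps.}
Our recursion needs lightcones that are smaller than the circuit it started from. By Theorem~\ref{thm:far}, a lightcone that finds a violation from an arbitrary starting string may need almost linear size already at gap $\Theta(1/\log n)$. This does not rule out verifiers that test the witness in other ways. We do not know whether hardness at gap $1/\mathrm{polylog}(n)$ implies $\MA=\NP$.

\section{Preliminaries}

\subsection{Definitions}

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$, and assume $k\ge2$. We use $\log$ for the base-two logarithm. The Shannon entropy $\mathsf H$ is measured in nats.

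\begin{definition}
An instance of $\SLH_q(k,d,\alpha,\beta)$ is a list $\cP=(P_1,\dots,P_m)$ of orthogonal projectors on $n$ qudits. Each $P_i$ is given as a matrix with non-negative rational entries on a nonempty set $S_i$ of at most $k$ qudits. Each qudit lies in at least one and at most $d$ of the sets $S_i$, so $n\le km$. The instance is YES if the least eigenvalue of $\frac1m\sum_i(I-P_i)$ is at most $\alpha$, and NO if it is at least $\beta$.
\end{definition}

We round $1/\beta$ up to an integer and include it, in unary, in the input. The length of the input is $|\cP|$.

\begin{definition}
An instance of $\CAPP$ is a Boolean circuit $C$, and its size $|C|$ is the length of its description. It is YES if it accepts at least $2/3$ of its inputs, and NO if it accepts at most $1/3$.
\end{definition}

Clearly $\CAPP\in\prMA$. If $\CAPP\in\prNP$, then $\prMA=\prNP$: guess Merlin's message, and certify the circuit that maps Arthur's coins to his decision.

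\subsection{The Associated Walk and Its Analysis}

A projector with non-negative entries has the form $\sum_T\proj{\phi_T}$, where the $\phi_T$ are non-negative unit vectors with pairwise disjoint supports $T$ \cite{BBT06,BT10}. For the term $P_i$, we call these sets $T\subseteq\Sigma^{S_i}$ its \emph{classes}, and put $w_i(a)=\bra aP_i\ket a$. On each class, $w_i=\phi_T^2$ is a probability distribution. A pattern $a$ in no class has $w_i(a)=0$ and is called BAD.

\begin{definition}
\emph{Step $i$} acts on a string $x$ as follows. If $a=x|_{S_i}$ is BAD, it does nothing. Otherwise it replaces $a$ by a pattern $b$ of the same class, chosen with probability $w_i(b)$. We write $K_i$ for its transition matrix.
\end{definition}

For a distribution $\rho$ on $\Sigma^n$, put $\ket{\sqrt\rho}=\sum_x\sqrt{\rho(x)}\ket x$. Its \emph{frustration} at term $i$ is
\[
e_i(\rho)=\bigl\|(I-P_i)\ket{\sqrt\rho}\bigr\|^2 .
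\]
A \emph{block} $B=(T,z)$ of term $i$ consists of the strings that lie in the class $T$ on $S_i$ and equal $z$ elsewhere. For a block of positive probability, let $r_B$ be the conditional distribution on $T$, and let $F_B=\sum_{a\in T}\sqrt{r_B(a)w_i(a)}\in[0,1]$. Let $\mathrm{BAD}_i$ be the event that the pattern on $S_i$ is BAD. Expanding $P_i$ gives
\begin{equation}\label{eq:blocks}
e_i(\rho)=1-\sum_B\rho(B)F_B^2=\rho(\mathrm{BAD}_i)+\sum_B\rho(B)(1-F_B^2).
\end{equation}
Step $i$ preserves each $\rho(B)$ and replaces $r_B$ by $w_i|_T$.

\begin{lemma}\label{lem:step}
For every distribution $\rho$ and all terms $i,j$:
\begin{enumerate}
\item[(a)] $\|\ket{\sqrt{\rho K_j}}-\ket{\sqrt\rho}\|^2\le2e_j(\rho)$;
\item[(b)] $e_j(\rho K_j)=\rho(\mathrm{BAD}_j)\le e_j(\rho)$;
\item[(c)] $\sqrt{e_i(\rho K_j)}\le\sqrt{e_i(\rho)}+\sqrt{2e_j(\rho)}$;
\item[(d)] if $S_i\cap S_j=\emptyset$, then $e_i(\rho K_j)\le e_i(\rho)$.
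\end{enumerate}
\end{lemma}

\begin{proof}
The inner product of the two unit vectors in (a) is $\rho(\mathrm{BAD}_j)+\sum_B\rho(B)F_B$. This is at least $1-e_j(\rho)$ by \eqref{eq:blocks}, which proves (a). After step $j$, every block of that term has $F_B=1$, which proves (b). Part (c) follows from (a) and the triangle inequality.

For (d), define $\Phi(v)=\sum_{a,b}\bra aP_i\ket b\sqrt{v(a)v(b)}$ on non-negative vectors indexed by $\Sigma^{S_i}$. Then $1-e_i(\rho)=\sum_z\Phi(\rho(\cdot,z))$, where $z$ ranges over assignments outside $S_i$. The function $\Phi$ is homogeneous of degree one, and it is superadditive by Cauchy--Schwarz. Step $j$ reads and changes only $z$. Hence
\[
1-e_i(\rho K_j)=\sum_{z'}\Phi\Bigl(\sum_zK_j(z,z')\rho(\cdot,z)\Bigr)
\ge\sum_{z,z'}K_j(z,z')\,\Phi(\rho(\cdot,z))=1-e_i(\rho).\qedhere
\]
\end{proof}

\section{Our Algorithm}\label{sec:algorithm}

The algorithm rests on the following unconditional reduction, which we prove in Sections~\ref{sec:setup}--\ref{sec:circuits}. The size of its output circuits does not depend on $n$.

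\begin{lemma}\label{lem:local}
For all $k,d$ there are a constant $\kappa$ and a nondeterministic algorithm $\mathsf{Split}$ with the following properties. On an instance $\cP$ of $\SLH_q(k,d,\alpha,\beta)$, it runs in time $\poly(|\cP|,q^{\kappa/\beta})$. Each branch either rejects or outputs a list of circuits, each of size at most $q^{\kappa/\beta}$. Moreover:
\begin{enumerate}
\item If $\cP$ is YES and $\alpha\le q^{-\kappa/\beta}$, some branch outputs a list of YES instances of $\CAPP$.
\item If $\cP$ is NO, every list that is output contains a NO instance of $\CAPP$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:precise}
Fix $k,d$, and let $\kappa$ be as in Lemma~\ref{lem:local}. Suppose that a polynomial-time reduction $\mathcal R$ maps $\CAPP$ to instances of $\SLH$ with locality $k$ and degree $d$. Suppose also that, for all YES and NO circuits of sufficiently large size $s$, the parameters of the output satisfy
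\begin{equation}\label{eq:condition}
q^{\kappa/\beta}\le\sqrt s\qquad\text{and}\qquad\alpha\le q^{-\kappa/\beta}.
\end{equation}
Then $\prMA=\prNP$.
\end{theorem}

Let $s_0\ge4$ be a constant such that \eqref{eq:condition} holds for all $s>s_0$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} $\mathsf{Verify}(C)$, for a circuit $C$ of size $s$.
\begin{enumerate}
\item If $s\le s_0$, try all inputs, and accept if and only if $C$ accepts a majority of them.
\item Otherwise compute $\cP=\mathcal R(C)$. Reject if $q^{\kappa/\beta}>\sqrt s$.
\item Guess a branch of $\mathsf{Split}(\cP)$. Reject if that branch rejects.
\item Run $\mathsf{Verify}$ on every circuit in the resulting list. Accept if and only if all calls accept.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}
We show that Algorithm 1 places $\CAPP$ in $\prNP$.

\paragraph{Correctness.}
We use induction on $s$. The case $s\le s_0$ is immediate, so let $s>s_0$.

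If $C$ is YES, then $\cP$ is YES and line 2 does not reject. By Lemma~\ref{lem:local}, some branch produces only YES circuits, all of size at most $\sqrt s$. By induction, each recursive call has an accepting computation.

If $C$ is NO, then $\cP$ is NO. Every branch that reaches line 4 has a NO circuit in its list, and by induction the call on that circuit always rejects. It does not matter whether the other circuits in the list satisfy the promise.

\paragraph{Time complexity.}
Let $\mathrm{Time}(s)\ge1$ be the maximum running time over all branches and all circuits of size at most $s$, including circuits outside the promise. Lines 2 and 3 take time $\poly(s)$, so the list has $\poly(s)$ entries. By the test in line 2, each has size at most $\sqrt s$. Thus there is a constant $a$ with $\mathrm{Time}(s)\le s^a\,\mathrm{Time}(\sqrt s)$ for all $s>s_0$. Therefore
\[
\mathrm{Time}(s)\le s^{a(1+1/2+1/4+\cdots)}\,\mathrm{Time}(s_0)=O(s^{2a}).\qedhere
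\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness gives a reduction from $\CAPP$ whose output has $n\le s^c$ qudits, for a constant $c$. Since $q^{\kappa/\beta}=n^{o(1)}$, the first inequality in \eqref{eq:condition} holds for all large $s$. The second holds once $n$ exceeds a constant. An output with fewer qudits has constant dimension, so it can be decided in polynomial time and replaced by a fixed instance with $\alpha=0$. Now apply Theorem~\ref{thm:precise}.
\end{proof}

The same argument applies to constant $q$, $\alpha=0$ and $\beta=\eta/\log n$, whenever $\eta\ge3c\kappa\log q$.

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Statement 2 implies statements 3 and 4, and each of these implies statement 1 by Theorem~\ref{thm:main}. The remaining implication was observed in \cite{AG19}. By the PCP theorem \cite{AS98,ALMSS98}, bounded-occurrence 3SAT with perfect completeness and constant gap is $\prNP$-hard. Replacing each clause by the diagonal projector onto its satisfying assignments gives a uniform instance with the same gap.
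\end{proof}

\subsection{Setup}\label{sec:setup}

Write $i\sim j$ if $S_i\cap S_j\neq\emptyset$. Each term is related in this way to at most $g=kd$ terms, including itself. Greedy coloring partitions the terms into $g$ \emph{layers}, some possibly empty, such that the supports within a layer are disjoint. Number the terms layer by layer. A \emph{sweep} performs steps $1,\dots,m$ in order. We run $t$ sweeps, with parameters
\begin{equation}\label{eq:parameters}
\gamma=\frac{\beta}{2g^2},\qquad
t=\Bigl\lceil\frac{4k\log q}{\gamma}\Bigr\rceil,\qquad
M=\Bigl\lceil\log\frac{144\,q^k}{\gamma^2}\Bigr\rceil .
\end{equation}
For fixed $k,d$, each of $q^k$, $M/\gamma$, $k^{gt}$ and $(2g^2)^{gt}$ is at most $q^{O(1/\beta)}$.

Put $\ell_i(a)=\min\{\ln(1/w_i(a)),M\}$ if $w_i(a)>0$, and $\ell_i(a)=0$ otherwise. When step $i$ takes the pattern $a$ to the pattern $b$, its \emph{cost} is
\[
\mathbf 1[a\text{ is BAD}]+\ell_i(a)-\ell_i(b)\ \in[-M,M].
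\]
For uniform instances, this is simply the indicator of a BAD pattern.

For the walk started at $x$, let $c_{\tau,i}(x)$ be the expected cost of step $i$ in sweep $\tau$. The \emph{average cost} is
\[
c(x)=\frac1{tm}\sum_{\tau=1}^t\sum_{i=1}^m c_{\tau,i}(x).
\]

\subsection{The Average Cost}

We show that $c(x)$ separates YES instances from NO instances. We begin with a single step.

\begin{lemma}\label{lem:entropy}
If step $i$ is applied to a string distributed as $\rho$, then
\[
e_i(\rho)\le\mathsf H(\rho K_i)-\mathsf H(\rho)+\Ex[\mathrm{cost}]+\gamma/4 .
\]
\end{lemma}

\begin{proof}
Condition on a block $B=(T,z)$. Abbreviate $r=r_B$, $w=w_i|_T$ and $\ell=\ell_i$. The change in entropy plus the expected cost on this block is
\[
\Gamma_B=\mathsf H(w)-\mathsf H(r)+\Ex_r\ell-\Ex_w\ell .
\]
Let $G=\sum_{a\in T}\sqrt{r(a)e^{-\ell(a)}}$. Using $\mathsf H(w)\ge\Ex_w\ell$ and then Jensen's inequality, we get
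\[
\Gamma_B\ge\sum_a r(a)\ln\frac{r(a)}{e^{-\ell(a)}}\ge-2\ln G\ge1-G^2 .
\]
Since $e^{-\ell(a)}=\max\{w(a),e^{-M}\}$ and $|T|\le q^k$,
\[
G\le F_B+\sqrt{q^ke^{-M}}\le F_B+\gamma/12 .
\]
Thus $\Gamma_B\ge1-F_B^2-\gamma/4$.

The step preserves the probability of every block. It fixes the strings in $\mathrm{BAD}_i$, where its cost is $1$. By the chain rule for entropy,
\[
\mathsf H(\rho K_i)-\mathsf H(\rho)+\Ex[\mathrm{cost}]=\rho(\mathrm{BAD}_i)+\sum_B\rho(B)\Gamma_B .
\]
Comparing with \eqref{eq:blocks} completes the proof.
\end{proof}

Different steps of a sweep see different distributions, whereas the NO promise concerns all terms on one state. The next lemma, which follows \cite{AAV16}, connects the two.

\begin{lemma}\label{lem:sweep}
Let $\rho_0$ be any distribution. For $j\in[m]$, put $\rho_j=\rho_{j-1}K_j$ and $\delta_j=e_j(\rho_{j-1})$. Then
\[
\sum_ie_i(\rho_m)\le2g^2\sum_j\delta_j .
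\]
In particular, $\sum_j\delta_j\ge\gamma m$ on a NO instance.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}(b), $e_i(\rho_i)\le\delta_i$. A later step $j\not\sim i$ does not increase $e_i$, by (d). A later step $j\sim i$ increases $\sqrt{e_i}$ by at most $\sqrt{2\delta_j}$, by (c). Hence
\[
e_i(\rho_m)\le\Bigl(\sum_{j\sim i}\sqrt{2\delta_j}\Bigr)^2\le2g\sum_{j\sim i}\delta_j .
\]
Summing over $i$ gives the first claim. On a NO instance, $\sum_ie_i(\rho_m)\ge\beta m$, because $\ket{\sqrt{\rho_m}}$ is a unit vector.
\end{proof}

\begin{lemma}\label{lem:no}
On a NO instance, $c(x)\ge\gamma/2$ for every $x\in\Sigma^n$.
\end{lemma}

\begin{proof}
Sum Lemma~\ref{lem:entropy} over the $tm$ steps of the walk from $x$. By Lemma~\ref{lem:sweep}, the left-hand sides total at least $tm\gamma$. The entropy differences telescope to at most $n\ln q\le km\log q\le tm\gamma/4$. Dividing by $tm$ gives $\gamma\le\gamma/4+c(x)+\gamma/4$.
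\end{proof}

\begin{lemma}\label{lem:yes}
On a YES instance with $\alpha\le(\gamma/(24M))^2(2g^2)^{-gt}$, some $x\in\Sigma^n$ has $c(x)\le\gamma/8$.
\end{lemma}

\begin{proof}
Let $\psi$ be a ground state and put $\pi(x)=|\psi(x)|^2$. The projectors have non-negative entries, so replacing amplitudes by their absolute values does not raise the energy. Thus $\sum_ie_i(\pi)\le\alpha m$. Start the walk from $x\sim\pi$.

Suppose that a layer takes the distribution $\rho$ to $\rho'$. By Lemma~\ref{lem:step}(d), each step $j$ in the layer encounters frustration at most $e_j(\rho)$. Parts (b)--(d) then give $\sqrt{e_i(\rho')}\le\sum_{j\sim i}\sqrt{2e_j(\rho)}$ for every $i$. As in Lemma~\ref{lem:sweep}, the total frustration grows by a factor of at most $2g^2$ per layer. Summing over the $gt$ layers, the average frustration $\bar\delta$ encountered by a step satisfies $\bar\delta\le(2g^2)^{gt}\alpha$.

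Consider a step $i$ that encounters frustration $\delta\le1$. It sees a BAD pattern with probability at most $\delta$. The total variation distance between two distributions is at most the Euclidean distance between their square roots. So, by Lemma~\ref{lem:step}(a), the step changes the expectation of $\ell_i\in[0,M]$ by at most $M\sqrt{2\delta}$. Its expected cost is therefore at most $\delta+M\sqrt{2\delta}\le3M\sqrt\delta$. By concavity,
\[
\Ex_{x\sim\pi}\,c(x)\le3M\sqrt{\bar\delta}\le\gamma/8.\qedhere
\]
\end{proof}

\subsection{The Lightcone Circuits}\label{sec:circuits}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The algorithm guesses $x\in\Sigma^n$. For each step $(\tau,i)$, it also guesses a bound $u_{\tau,i}\in[-M,M]$ that is an integer multiple of $\gamma/8$. It rejects if the average of these bounds exceeds $\gamma/4$. Otherwise it outputs one circuit $C_{\tau,i}$ per step, such that
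\begin{equation}\label{eq:circuit}
c_{\tau,i}(x)\le u_{\tau,i}\ \Longrightarrow\ C_{\tau,i}\text{ is YES},
\qquad
c_{\tau,i}(x)\ge u_{\tau,i}+\gamma/4\ \Longrightarrow\ C_{\tau,i}\text{ is NO}.
\end{equation}

\paragraph{Construction.}
Form the lightcone of step $(\tau,i)$ by starting with that step and the set $S_i$, and going backward through the earlier layers. In each layer, retain the steps that touch the current set, and add their supports to it. The discarded steps cannot affect the cost of $(\tau,i)$. A qudit lies in at most one term per layer, so the set grows by a factor of at most $k$ per layer. The lightcone therefore has $L\le k^{gt}$ steps.

Hard-wire the symbols of $x$ that these steps read. Implement each step by a lookup table, with probabilities rounded so that the total variation error is at most $\gamma/(64ML)$. This takes $O(\log(q^kML/\gamma))$ random bits per step. Tabulate the cost of the final step within $\gamma/32$. The resulting circuit samples a number in $[-M,M]$ whose mean is within $\gamma/16$ of $c_{\tau,i}(x)$.

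The circuit $C_{\tau,i}$ takes $O(M^2/\gamma^2)$ independent samples and accepts if their average is at most $u_{\tau,i}+\gamma/8$. Chebyshev's inequality gives \eqref{eq:circuit}. With its wires numbered consecutively, its size is
\[
\poly(L,q^k,M/\gamma)=q^{O(1/\beta)}.
\]
It can be built in time $\poly(|\cP|,q^{1/\beta})$. Choose $\kappa=\kappa(k,d)$ so that the size is at most $q^{\kappa/\beta}$, and so that $\alpha\le q^{-\kappa/\beta}$ implies the hypothesis of Lemma~\ref{lem:yes}.

\paragraph{Correctness.}
On a YES instance, take $x$ from Lemma~\ref{lem:yes}, and let $u_{\tau,i}$ be $c_{\tau,i}(x)$ rounded up to a multiple of $\gamma/8$. The average bound is at most $\gamma/4$, and every circuit is YES.

On a NO instance, $c(x)\ge\gamma/2$ by Lemma~\ref{lem:no}. If the average bound is at most $\gamma/4$, some step has $c_{\tau,i}(x)\ge u_{\tau,i}+\gamma/4$. Its circuit is NO.
\end{proof}

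\section{An Unconditional Algorithm for Locally Tree-Like Instances}

Let $G_\cP$ be the graph on the qudits in which two qudits are adjacent if some non-diagonal term acts on both.

\begin{theorem}\label{thm:treewidth}
For all constants $q,k,d$ there is a constant $\kappa'$ with the following property. Consider instances of $\SLH_q(k,d,\alpha,\beta)$ with $\alpha\le2^{-\kappa'/\beta}$ in which every ball of radius $\kappa'/\beta$ in $G_\cP$ induces a graph of treewidth at most $w$. These instances can be decided in nondeterministic time
\[
\poly(|\cP|)\cdot2^{O((w+1)/\beta)}.
\]
\end{theorem}

\begin{proof}
The verifier guesses $x$, computes $c(x)$ within $\gamma/8$, and accepts if the estimate is at most $\gamma/4$. For large enough $\kappa'$, this is correct by Lemmas~\ref{lem:no} and~\ref{lem:yes}. It remains to compute each $c_{\tau,i}(x)$.

A diagonal term has singleton classes, so its step never changes the string. We may therefore form the lightcone of $(\tau,i)$ using only the non-diagonal steps before it. All of its qudits lie in the set $U$ of vertices within distance $gt$ of $S_i$ in $G_\cP$.

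Each component of $G_\cP[U]$ is a connected union of at most $k$ balls of radius $gt$. It lies inside one ball of radius $k(2gt+1)$, which is at most $\kappa'/\beta$ for large enough $\kappa'$. Hence $G_\cP[U]$ has treewidth at most $w$. The verifier guesses and checks a tree decomposition of this width with at most $|U|$ bags, and adds $S_i$ to every bag. The support of a non-diagonal step is a clique. So the support of every step in the lightcone is now contained in a bag.

Run only the steps of the lightcone. The \emph{history} of a qudit is the list of its values between layers, and has at most $q^{gt+1}$ possibilities. The probability of a joint history is a product of local factors:
\begin{itemize}
\item for each step, its transition probability, which depends on the histories in its support;
\item for each qudit $v$, the indicator that it starts at $x_v$ and is unchanged in the layers where no step acts on it.
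\end{itemize}
Each factor fits in a bag. The standard sum-product algorithm on a tree decomposition \cite{LS88} therefore computes the joint law of the patterns before and after step $(\tau,i)$. It uses
\[
\poly(|\cP|)\cdot q^{O((gt+1)(w+k+1))}=\poly(|\cP|)\cdot2^{O((w+1)/\beta)}
\]
arithmetic operations. If $Q$ is the product of the denominators in the input, then $Q^{tm}$ is a common denominator of all intermediate values. These values thus have polynomial bit length. From the exact law we evaluate $c_{\tau,i}(x)$ within $\gamma/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Put $R=\lceil\kappa'/\beta\rceil$. Choose $\eta$ so that $4R+3<\delta\log n$ for all large $n$; smaller instances are decided directly. In the incidence graph, the ball of radius $2R+1$ around any qudit $v$ is then a tree.

Give each qudit in this tree a singleton bag, and give each term the bag of its qudits that appear in the tree. This is a tree decomposition, of width at most $k-1$, of the ball of radius $R$ around $v$ in $G_\cP$. Theorem~\ref{thm:treewidth} now gives polynomial running time.
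\end{proof}

\section{An Instance for Which All BAD Strings Are Exponentially Far}

We prove Theorem~\ref{thm:far}. The instance is a layered version of a kinetically constrained spin model \cite{FA84}, in which a site may be resampled only when enough of its neighbors permit it.

\subsection{Construction}

Let $D\ge3$, $N=16^D$, $\Delta=1024$ and $q=64$. Marcus, Spielman and Srivastava \cite{MSS15} show that repeated $2$-lifts of $K_{\Delta,\Delta}$ can be chosen to remain Ramanujan. Hence there is a $\Delta$-regular bipartite graph with $N$ vertices on each side and second singular value at most $2\sqrt{\Delta-1}<\Delta/16$.

Take $D$ \emph{levels} $V_1,\dots,V_D$ of $N$ qudits each, so $n=DN$. Join consecutive levels by copies of this graph. The neighbors in $V_{j-1}$ of a qudit in $V_j$ are its \emph{parents}. A qudit is \emph{blocked} in a string if more than half of its parents hold $0$. Qudits in $V_1$ are never blocked.

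Let $B_v$ be the diagonal projector onto the parent patterns that block $v$, and let $\ket\Sigma=q^{-1/2}\sum_{a\in\Sigma}\ket a$. The terms are
\[
P_v=B_v\otimes I+(I-B_v)\otimes\proj\Sigma_v\quad\text{for every }v,
\qquad
P'_v=\proj0_v\quad\text{for }v\in V_D.
\]
These are $m=(D+1)N$ uniform projectors, with $k=d=\Delta+1$. A string is BAD exactly when it has a nonzero symbol in $V_D$.

\begin{lemma}\label{lem:expansion}
Let $S\subseteq V_{j-1}$ have size at most $N/4$. If every qudit of $W\subseteq V_j$ has at least $\Delta/2$ parents in $S$, then $|W|\le|S|/16$.
\end{lemma}

\begin{proof}
The expander mixing lemma gives
\[
\frac\Delta2|W|\le\frac{\Delta|S||W|}N+\frac\Delta{16}\sqrt{|S||W|}.
\]
The first term on the right is at most $\Delta|W|/4$. Rearranging proves the claim.
\end{proof}

\subsection{Validity of the Instance}

\begin{lemma}\label{lem:frustrated}
The ground energy is at least $\beta=1/(32(D+1))$.
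\end{lemma}

\begin{proof}
Let $H$ be the sum of $I-P$ over all terms $P$. We must show that $H\succeq(N/32)I$.

Let $Z_j(x)$ count the zeros of $x$ in $V_j$. For $\theta\in\{N/8,\dots,N/4-1\}$, partition the strings according to the vector $(\mathbf 1[Z_j>\theta])_{j\le D}$. For a matrix $A$, let $A^\theta$ be obtained by erasing all entries between different parts.

A nonzero entry of $P_v$ connects strings that differ only at $v$, so it is erased for at most one value of $\theta$. For uniformly random $\theta$, the matrix $P_v-\Ex_\theta P_v^\theta$ thus lies entrywise between $0$ and $(8/N)P_v$. Its norm is at most $8/N$. The terms $P'_v$ are diagonal. Summing over the $DN$ qudits gives
\begin{equation}\label{eq:pinching}
\|H-\Ex_\theta H^\theta\|\le8D\le N/128 .
\end{equation}

Next, every unit vector $\varphi$ on one qudit satisfies $|\langle0|\varphi\rangle|\le q^{-1/2}+\|(I-\proj\Sigma)\varphi\|$. Squaring shows that $I-\proj\Sigma\succeq\frac12\proj0-\frac1qI$. Consequently,
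\begin{equation}\label{eq:single}
I-P_v\succeq\tfrac12\bigl(\proj0_v-B_v\bigr)-\tfrac1qI .
\end{equation}

Fix $\theta$ and a state supported on one part. If $Z_j\le\theta$ on this part for every $j$, then the terms $P'_v$ contribute energy at least $3N/4$. Otherwise, let $j$ be the first level with $Z_j>\theta$. This level has more than $N/8$ zeros. It has at most $N/64$ blocked qudits, trivially if $j=1$ and by Lemma~\ref{lem:expansion} if $j>1$. By \eqref{eq:single}, its terms contribute at least
\[
\frac12\Bigl(\frac N8-\frac N{64}\Bigr)-\frac N{64}=\frac{5N}{128}.
\]
All other contributions are non-negative. So $H^\theta\succeq(5N/128)I$ for every $\theta$, and \eqref{eq:pinching} gives $H\succeq(N/32)I$.
\end{proof}

\subsection{Distance to the BAD Strings}

\begin{lemma}\label{lem:distance}
Every path from $0^n$ to a BAD string has length at least $16^{D-1}$.
\end{lemma}

\begin{proof}
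Let $A_j\subseteq V_j$ be the set of qudits that are nonzero somewhere along the path. Then $A_D\ne\emptyset$. An edge changes at most one qudit, so the length is at least $\max_j|A_j|$. If some $|A_j|$ exceeds $N/4$, we are done.

Otherwise, consider $v\in A_j$ with $j\ge2$. It is unblocked when it first changes, so at least $\Delta/2$ of its parents lie in $A_{j-1}$. Lemma~\ref{lem:expansion} gives $|A_{j-1}|\ge16|A_j|$. Hence $|A_1|\ge16^{D-1}$.
\end{proof}

Since $n=D\cdot16^D$, we have $\beta=\Theta(1/\log n)$ and $16^{D-1}=\Omega(n/\log n)$. Lemmas~\ref{lem:frustrated} and~\ref{lem:distance} therefore prove Theorem~\ref{thm:far}.

\end{document}
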